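\documentclass{amsart}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{tikz-cd}
\usepackage{hyperref}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Psh}{Psh}
\DeclareMathOperator{\Shv}{Shv}
\newcommand{\SH}{\mathbf{SH}}
\newcommand{\bSH}{\underline{\mathbf{SH}}}
\newcommand{\RigSH}{\mathbf{RigSH}}
\newcommand{\An}{\mathrm{An}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
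\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\tw}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmX}{Theorem}
\renewcommand{\thethmX}{\Alph{thmX}}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cnstr}[thm]{Construction}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[Formal Gluing and Analytic Nearby Cycles]{Formal Gluing and Analytic Nearby Cycles in Stable Motivic Homotopy Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the nearby cycles $i^*j_*M$ of a motivic spectrum $M$ along a closed subscheme agree with the nearby cycles of its rigid analytification. This holds in the Nisnevich topology, with arbitrary coefficients, and over an arbitrary scheme. Ayoub, Gallauer and Vezzani proved such a comparison for \'etale motives over quasi-excellent schemes. They left the Nisnevich case open, since it appeared to need resolution of singularities. Our proof uses neither resolutions nor alterations. As an application, we obtain an algebraic formula for the analytic cohomology of any motivic spectrum on any affinoid.

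The main ingredient is a Beauville--Laszlo theorem for the stable motivic homotopy category, valid for every ring and every finitely generated ideal. We deduce it from a general criterion, which derives formal gluing from continuity, homotopy invariance and Milnor excision.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background}

\subsubsection{Two models for a punctured neighbourhood}

Let $B$ be a scheme, let $i : Z \to B$ be a closed immersion defined by an ideal of finite type, and let $j : U \to B$ be the complementary open immersion. The punctured neighbourhood of $Z$ in $B$ does not exist as a scheme, but there are two standard substitutes for it. One is the nearby cycles functor $i^*j_*$, which takes coefficients on $U$ to coefficients on $Z$. The other is the rigid analytic space $\widehat B^\rig$, the generic fibre of the formal completion of $B$ along $Z$.

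For torsion \'etale sheaves the two substitutes give the same cohomology, by theorems of Berkovich, Fujiwara and Huber \cite{Ber94,Fuj95,Hub96}. These theorems are the usual way to pass between the cohomology of schemes and that of rigid spaces.

\subsubsection{Rigid analytic motives}

Ayoub \cite{Ayo15} introduced a stable motivic homotopy theory of rigid analytic varieties. Ayoub, Gallauer and Vezzani \cite{AGV22} extended it to a six-functor formalism $\RigSH$ on all rigid spaces. It receives two functors from the theory $\SH$ of Morel and Voevodsky:
\[
\SH(Z) \xrightarrow{\ \xi\ } \RigSH(\widehat B^\rig) \xleftarrow{\ \An^*\ } \SH(U).
\]
The first lifts a smooth $Z$-scheme to a formal scheme and takes the generic fibre. The second is analytification. The right adjoint $\chi$ of $\xi$ is the analytic counterpart of $i^*j_*$, and there is a comparison map
\[
\rho : i^*j_* \to \chi \circ \An^*.
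\]

The algebra $\chi 1$ plays a central role in \cite{AGV22}, because its modules embed fully faithfully in $\RigSH(\widehat B^\rig)$ \cite[Theorem 3.3.3(1)]{AGV22}. This gives an algebraic description of those motives only once $\chi 1$ is known algebraically. By \cite[Theorem 3.8.1]{AGV22}, the \emph{\'etale} analogue of $\rho$ is an equivalence when $B$ is quasi-excellent, under further hypotheses on the coefficients. The introduction of that paper suggests that \'etale descent might be unnecessary here, while \cite[\S3.8]{AGV22} observes that the Nisnevich case appears to call for more resolution of singularities than is known.

\subsection{The comparison theorem}

Our main result settles the Nisnevich case, with no condition on the base.

\begin{thmX}[Theorem \ref{thm:comparison}] \label{thmX:comparison}
Let $B$ be any scheme, and let $Z \subseteq B$ be a closed subscheme defined by an ideal of finite type. For every $M \in \SH(U)$, the map
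\[
\rho : i^*j_*M \to \chi \An^* M
\]
is an equivalence in $\SH(Z)$.
\end{thmX}

No prime is inverted, and $B$ need not be noetherian or finite-dimensional. The theorem also holds with coefficients in any connective commutative ring spectrum (Remark \ref{rmk:coefficients}).

\subsection{Formal gluing}

The target of $\rho$ depends only on what happens over the formal completion, so Theorem \ref{thmX:comparison} forces the same to be true of its source. We prove this first.

\begin{thmX}[Beauville--Laszlo gluing; Theorem \ref{thm:BL}] \label{thmX:BL}
Let $R \to R'$ be a map of rings, and let $I \subseteq R$ be a finitely generated ideal such that $R/I^n \to R'/I^nR'$ is bijective for all $n$. Let $U \subseteq \Spec R$ and $U' \subseteq \Spec R'$ be the complements of the zero loci of $I$. Then the square
\[
\begin{tikzcd}
\SH(R) \ar[r] \ar[d] & \SH(R') \ar[d] \\
\SH(U) \ar[r] & \SH(U')
\end{tikzcd}
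\]
is Cartesian. In particular, every $E \in \SH(R)$ has the same cohomology with supports in $I$ over $R$ and over $R'$.
\end{thmX}

For example, $R'$ may be the $I$-adic completion of $R$. The map $R \to R'$ need not be flat.

Theorem \ref{thmX:BL} comes from a criterion that does not mention motives.

\begin{thmX}[Criterion for formal gluing; Theorem \ref{thm:criterion}] \label{thmX:criterion}
Let $t$ be an element of a ring $R$, and let $F$ be a functor from $R$-algebras to spectra that vanishes on $R[1/t]$-algebras. Suppose that $F$ preserves filtered colimits, is homotopy invariant and nil-invariant, and satisfies Milnor excision. Then $F$ inverts every map of $R$-algebras that is bijective modulo all powers of $t$.
\end{thmX}

For theories represented in $\SH$, the deepest of these hypotheses is Milnor excision. This is a theorem of Elmanto, Hoyois, Iwasa and Kelly \cite{EHIK21}.

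\subsection{Applications to the cohomology of rigid spaces}

Theorem \ref{thmX:comparison} turns questions about analytic cohomology into questions about schemes. The following statements are proved in Section \ref{S:applications}.

\begin{thmX} \label{thmX:applications}
\hfill
\begin{enumerate}
\item Suppose that $B = \Spec R$ and $Z = \Spec R/I$. For every $E \in \SH(R)$ there is a pushout square of spectra
\[
\begin{tikzcd}
\Gamma(R,E) \ar[r] \ar[d] & \Gamma(U,E) \ar[d] \\
\Gamma(R/I,E) \ar[r] & \Gamma(\widehat B^\rig, \An^*j^*E).
\end{tikzcd}
\]
\item Let $A$ be a complete Tate ring and let $M \in \SH(A)$. The cohomology of $\An^*M$ on $\Spf(C)^\rig$ does not depend on the ring of definition $C \subseteq A$.
\item Let $k$ be a field of any characteristic. Over $k(\!(t)\!)$ we have $\chi 1 \simeq q_*1$, where $q : \mathbb{G}_{m,k} \to \Spec k$ is the projection. The group of endomorphisms of the sphere spectrum in $\RigSH(k(\!(t)\!))$ is $\mathrm{GW}(k) \oplus \mathrm{W}(k)$.
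\end{enumerate}
\end{thmX}

\subsection{Relation to earlier work}

The closest result to Theorem \ref{thmX:comparison} is \cite[Theorem 3.8.1]{AGV22}, discussed above. Its proof reduces by alterations to regular schemes with normal crossings boundary, a step that needs \'etale descent. In the Nisnevich topology, the comparisons known to us are those of Ayoub \cite[Chapitre 1]{Ayo15} and of Ayoub, Ivorra and Sebag \cite{AIS17}. They are over $k[\![t]\!]$ with $k$ of characteristic zero, and they use Hironaka's theorem. Scholze's Berkovich motives \cite{Sch24} satisfy arc-descent by construction, so they belong to the \'etale side of the subject. We treat only the stable, non-hypercomplete Nisnevich theory, and make no claim about the \'etale or effective variants.

Formal gluing was established for modules by Beauville and Laszlo \cite{BL95}, among others, and it has a long history in $K$-theory \cite{Wei80,TT90}. In \'etale cohomology it is the Fujiwara--Gabber theorem \cite{Fuj95}. For motives, invariance under completion was known in situations covered by Artin approximation or Popescu's theorem; see \cite[Theorem 5.1]{Wil06} and \cite{CD19,DDO22}. This does not suffice for our purpose, since the formal models of a rigid variety over a non-discretely valued field are not noetherian.

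The principle that excision leads to formal gluing is due to Bhatt and Mathew \cite{BM21}, who prove formal gluing for finitary arc-sheaves under a boundedness hypothesis. Motivic spectra are in general neither bounded nor arc-sheaves. Theorem \ref{thmX:criterion} uses homotopy invariance in place of both hypotheses.

\subsection{Outline}

Section \ref{S:prelims} lists the results about algebraic and rigid motives that we use.

In Section \ref{S:gluing} we prove Theorems \ref{thmX:criterion} and \ref{thmX:BL}. We factor a map $A \to A'$ that is bijective modulo all powers of $t$ through a filtered colimit $P$ of polynomial $A$-algebras. The transition maps are affine blow-ups of the kind used in N\'eron's smoothening process. Homotopy invariance takes care of $A \to P$, and excision takes care of $P \to A'$.

In Section \ref{S:comparison} we prove Theorem \ref{thmX:comparison} by writing down $\An^*M$ explicitly. There are three steps.
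\begin{enumerate}
\item We describe rigid motives as motives on formal models that invert admissible blow-ups.
\item Using formal gluing, we show that $\Spf C \mapsto \Gamma(C/t, i^*j_*M_{C[1/t]})$ is such an object.
\item We identify this object with $\An^*M$, by computing analytification on the site of all finitely presented affine schemes.
\end{enumerate}
Section \ref{S:applications} contains the applications, and Appendix \ref{S:sites} contains two formal lemmas about stabilization.

\subsection{Notation and Conventions}

\begin{enumerate}
\item Categories are $\infty$-categories, and sheaves are not assumed to be hypercomplete. Rings are commutative and discrete. We abbreviate ``quasi-compact and quasi-separated'' to ``qcqs''.
\item We write $T$ for the suspension spectrum of $(\mathbb{G}_m,1)$, and put $E\tw n = E \otimes T^{\otimes n}$.
\item For $E \in \SH(B)$ and a $B$-scheme $X$, we write $E_X$ for the pullback and $\Gamma(X,E)$ for the spectrum of maps $1 \to E_X$. We often write a ring in place of its spectrum.
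\item The letters $i$ and $j$ also denote base changes of $i : Z \to B$ and $j : U \to B$. We put
\[
\Gamma_Z(X,E) = \fib\bigl(\Gamma(X,E) \to \Gamma(X \times_B U,E)\bigr).
\]
\item When an element $t$ is fixed, $A_\tors$ is the ideal of elements of $A$ killed by a power of $t$, $\bar A$ is $A/A_\tors$, and $\widehat A$ is the $t$-adic completion. Recall that $A/t^n \cong \widehat A/t^n$, and that $\widehat A$ is $t$-torsion-free if $A$ is.
\end{enumerate}

\section{Preliminaries} \label{S:prelims}

\subsection{Motivic spectra over schemes}

We use the standard functoriality of $\SH$ \cite{MV99,Ayo07,CD19}, for which \cite[Appendix C]{Hoy14} is a reference without noetherian hypotheses. In particular, $i_*$ is fully faithful and there are cofibre sequences
\[
j_!j^* \to \mathrm{id} \to i_*i^* \qquad\text{and}\qquad i_*i^! \to \mathrm{id} \to j_*j^*.
\]
The functor $j_*$ commutes with smooth base change. The functor $j_!$ commutes with all base changes, and so does $\pi_*$ for $\pi$ projective of finite presentation.

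A \emph{Milnor square} is the square formed by $A$, $A'$, $A/J$ and $A'/JA'$, where $A \to A'$ is a ring map that sends the ideal $J$ bijectively onto an ideal of $A'$.

\begin{thm} \label{thm:SH}
Let $B$ be qcqs and let $E \in \SH(B)$. The presheaf $\Gamma(-,E)$ on qcqs $B$-schemes has the following properties.
\begin{enumerate}
\item \label{itm:basic} It is an $\mathbb{A}^1$-invariant Nisnevich sheaf, and it inverts surjective closed immersions.
\item \label{itm:cont} It sends cofiltered limits with affine transition maps to colimits \cite[Proposition C.12]{Hoy14}.
\item \label{itm:cdh} Let $X' \to X$ be proper, of finite presentation, and invertible outside a finitely presented closed subscheme $W$. Then it sends the square formed by $X$, $X'$, $W$ and $W \times_X X'$ to a Cartesian square \cite{Cis13}, \cite[Proposition 6.24]{Hoy17}.
\item \label{itm:milnor} It sends Milnor squares to Cartesian squares \cite[\S1]{EHIK21}.
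\end{enumerate}
\end{thm}

\subsection{Rigid spaces and their motives} \label{S:rigid}

We work with rigid spaces in the sense of Raynaud and Fujiwara--Kato \cite{FK18}, as in \cite[\S\S1--2]{AGV22}. We need only the following parts of the definitions.

\begin{enumerate}
\item[(R1)] The qcqs rigid spaces are obtained from the qcqs formal schemes of finite ideal type by inverting admissible blow-ups. These are closed under composition, and
\[
\Hom(\fY^\rig,\fX^\rig) = \colim_{\fY' \to \fY} \Hom(\fY',\fX),
\]
a filtered colimit over the admissible blow-ups of $\fY$. The admissible blow-ups of $\Spf C$ are the completions of the blow-ups of $\Spec C$ in finitely generated open ideals. The topological space of $\fX^\rig$ is the limit of the spaces of the admissible blow-ups of $\fX$.

\item[(R2)] The Nisnevich topology on rigid spaces is generated by open covers and by the generic fibres of Nisnevich covers of formal models.

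\item[(R3)] For a rigid space $S$, consider the Nisnevich sheaves of spectra on smooth rigid $S$-spaces that are invariant under the closed unit disc $\mathbb{B}^1$. The category $\RigSH(S)$ is obtained from these by inverting the pointed unit circle $(\mathbb{U}^1,1)$. If $S$ is qcqs, one may restrict to qcqs smooth $S$-spaces.

\item[(R4)] Let $R$ be $t$-adically complete, and let $Y$ be a smooth affine $R[1/t]$-scheme whose coordinate ring is generated by $y_1,\dots,y_m$. Let $A_n \subseteq \cO(Y)$ be the $R$-subalgebra generated by $t^ny_1,\dots,t^ny_m$. The analytification $Y^\an$ is smooth over $\Spf(R)^\rig$, and it is the increasing union of the open subspaces $\Spf(\widehat{A_n})^\rig$.
\end{enumerate}

\begin{cnstr}[{cf.\ \cite[\S3.8]{AGV22}}] \label{cnstr:rho}
Let $B$, $Z$ and $U$ be as in the introduction. There are symmetric monoidal colimit-preserving functors
\[
\kappa : \SH(B) \to \RigSH(\widehat B^\rig) \qquad\text{and}\qquad \An^* : \SH(U) \to \RigSH(\widehat B^\rig),
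\]
given on smooth schemes by $X \mapsto \widehat X^\rig$ and $Y \mapsto Y^\an$. The functor $\kappa$ kills the image of $j_!$, so it factors as $\xi \circ i^*$. Its right adjoint is therefore $\kappa_* = i_*\chi$.

The open immersions $\widehat X^\rig \to (X \times_B U)^\an$ define a monoidal transformation $\theta : \kappa \to \An^* j^*$. For $M \in \SH(U)$, let
\[
\alpha : j_*M \to \kappa_*\An^*M
\]
be adjoint to $\theta : \kappa j_*M \to \An^*j^*j_*M \simeq \An^*M$. The comparison map is $\rho = i^*\alpha$.
\end{cnstr}

\section{Excision and Formal Gluing} \label{S:gluing}

\begin{defn} \label{defn:theory}
Let $R$ be a ring and let $t \in R$. A functor $F$ from $R$-algebras to spectra is an \emph{excisive theory supported at $t$} if it satisfies the following conditions.
\begin{description}
\item[Continuity] $F$ preserves filtered colimits.
\item[Homotopy invariance] $F(A) \to F(A[x])$ is an equivalence for every $A$.
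\item[Excision] $F$ sends Milnor squares to Cartesian squares, and it inverts surjections whose kernel consists of nilpotent elements.
\item[Support] $F(A) \simeq 0$ whenever $t$ is invertible in $A$.
\end{description}
\end{defn}

\begin{exa} \label{exa:supports}
Let $Z = \Spec R/t$ and $E \in \SH(R)$. Milnor squares remain Milnor squares after inverting $t$, so Theorem \ref{thm:SH} shows that $\Gamma_Z(-,E)$ is an excisive theory supported at $t$.
\end{exa}

This section has two main results.

\begin{thm} \label{thm:criterion}
Let $F$ be an excisive theory supported at $t$. If $\varphi : A \to A'$ is a map of $R$-algebras such that $A/t^n \to A'/t^n$ is bijective for all $n$, then $F(\varphi)$ is an equivalence.
\end{thm}

\begin{thm} \label{thm:BL}
In the situation of Theorem \ref{thmX:BL}, let $Z = \Spec R/I$. Write $f : \Spec R' \to \Spec R$ and $f_U : U' \to U$ for the induced maps, and $i' : Z \to \Spec R'$ and $j' : U' \to \Spec R'$ for the immersions.
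\begin{enumerate}
\item \label{itm:BL supports} For every $E \in \SH(R)$, the map $\Gamma_Z(R,E) \to \Gamma_Z(R',E)$ is an equivalence.
\item \label{itm:BL bc} The exchange maps $i^! \to i'^!f^*$ and $f^*j_* \to j'_*f_U^*$ are equivalences.
\item \label{itm:BL cat} The functor $\SH(R) \to \SH(R') \times_{\SH(U')} \SH(U)$ is an equivalence.
\end{enumerate}
\end{thm}

Both are proved at the end of the section.

\subsection{Torsion and infinitely divisible elements}

Fix an excisive theory $F$ supported at $t$, and put $\widetilde F(A) = \fib(F(A) \to F(A/t))$.

\begin{lem} \label{lem:torsion}
The map $\widetilde F(A) \to \widetilde F(\bar A)$ is an equivalence for every $R$-algebra $A$.
\begin{proof}
Let $N = A_\tors \cap tA$. If $x = ty$ and $t^mx = 0$, then $x^{m+1} = y^mt^mx = 0$. So $N$ consists of nilpotent elements, and $F(A) \simeq F(A/N)$. The map $A/N \to \bar A$ sends $tA/N$ bijectively onto $t\bar A$. Hence $A/N$, $\bar A$, $A/t$ and $\bar A/t$ form a Milnor square, and the claim follows from excision.
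\end{proof}
\end{lem}

\begin{prp} \label{prp:divisible}
If $J \subseteq A$ is an ideal contained in $\bigcap_n t^nA$, then $F(A) \to F(A/J)$ is an equivalence.
\begin{proof}
Let $K = \bigcap_n t^n\bar A$, and put $A^\natural = \bar A/K$. Since $\bar A$ is $t$-torsion-free, multiplication by $t$ is a bijection of $K$. So $\bar A \to \bar A[1/t]$ sends $K$ bijectively onto an ideal, and
\[
\begin{tikzcd}
\bar A \ar[r] \ar[d] & \bar A[1/t] \ar[d] \\
A^\natural \ar[r] & A^\natural[1/t]
\end{tikzcd}
\]
is a Milnor square. As $F$ vanishes on the right column, it inverts the left column. We also have $\bar A/t = A^\natural/t$. Together with Lemma \ref{lem:torsion}, this gives a natural equivalence $\widetilde F(A) \simeq \widetilde F(A^\natural)$.

Since $A/t = (A/J)/t$, it remains to check that the surjection $A^\natural \to (A/J)^\natural$ is injective. The kernel of $A \to A^\natural$ is $\bigcap_n (t^nA + A_\tors)$. Suppose that $x \in A$ maps to zero in $(A/J)^\natural$, and fix $n$. We can write $x = t^ny + z$ with $t^mz \in J$ for some $m$. By the hypothesis on $J$, we have $t^mz = t^{m+n}w$ for some $w \in A$. Then $z - t^nw \in A_\tors$, so $x \in t^nA + A_\tors$. As $n$ was arbitrary, $x$ maps to zero in $A^\natural$.
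\end{proof}
\end{prp}

\subsection{Approximation by polynomial algebras}

\begin{lem} \label{lem:polynomial}
Let $\varphi : A \to A'$ be bijective modulo all powers of $t$. Then $\varphi$ factors as $A \to P \to A'$, where $P$ is a sequential colimit of polynomial $A$-algebras, and $P \to A'$ is surjective with kernel contained in $\bigcap_n t^nP$.
\begin{proof}
For each $x \in A'$, choose $a(x) \in A$ and $\delta(x) \in A'$ with
\[
x = \varphi(a(x)) + t\,\delta(x).
\]
Let $P_0$ be the polynomial $A$-algebra on variables $X_x$ indexed by $x \in A'$, and let $e : P_0 \to A'$ send $X_x$ to $x$. Define an $A$-algebra endomorphism $s$ of $P_0$ by
\[
s(X_x) = a(x) + tX_{\delta(x)}.
\]
Then $e \circ s = e$, so $e$ induces a surjection onto $A'$ from
\[
P = \colim\bigl(P_0 \xrightarrow{s} P_0 \xrightarrow{s} \cdots\bigr).
\]
By induction, $s^n(X_x) \in A + t^nP_0$, and hence $s^n(P_0) \subseteq A + t^nP_0$. It follows that $A/t^n \to P/t^n$ is surjective. Its composite with $P/t^n \to A'/t^n$ is bijective, so both maps are bijective. In particular, the kernel of $P \to A'$ lies in $t^nP$ for every $n$.
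\end{proof}
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Take $P$ as in Lemma \ref{lem:polynomial}. By homotopy invariance and continuity, $F$ inverts the map from $A$ to a polynomial $A$-algebra on any set of variables. By continuity again, it inverts $A \to P$. It inverts $P \to A'$ by Proposition \ref{prp:divisible}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BL}]
\hfill
\begin{enumerate}
\item For a qcqs $R$-scheme $X$, let $D(X)$ be the fibre of $\Gamma_Z(X,E) \to \Gamma_Z(X_{R'},E)$. Suppose that $A$ is an $R$-algebra with $IA = tA$ for some $t \in A$. Then $A \to A \otimes_R R'$ is bijective modulo all powers of $t$. Theorem \ref{thm:criterion} and Example \ref{exa:supports}, applied over $A$, give $D(A) \simeq 0$. By Zariski descent, $D$ vanishes on every qcqs $R$-scheme on which the ideal generated by $I$ is locally generated by one element. This includes all qcqs $Z$-schemes.

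Write $I = (t_1,\dots,t_r)$, and consider
\begin{equation} \label{eqn:blowup}
B_1 = \{\, t_ax_b = t_bx_a \text{ for all } a,b \,\} \subseteq \mathbb{P}^{r-1}_R.
\end{equation}
The map $B_1 \to \Spec R$ is projective, of finite presentation, and invertible over $U$. On the chart $x_a \neq 0$, the ideal generated by $I$ is generated by $t_a$. So $D$ vanishes on $B_1$, on $Z$ and on $B_1 \times_R Z$. Theorem \ref{thm:SH}(\ref{itm:cdh}), applied to this square and to its base changes, gives $D(R) \simeq 0$.

\item We have $f i' = i$, so $i_*$ of the first exchange map is a map
\begin{equation} \label{eqn:supports}
i_*i^!E \to f_*i'_*i'^!f^*E.
\end{equation}
On a smooth affine $R$-scheme $Y$, its $n$-th twist induces $\Gamma_Z(Y,E\tw n) \to \Gamma_Z(Y_{R'},E\tw n)$. This is an equivalence by (\ref{itm:BL supports}), applied over $Y$. Thus \eqref{eqn:supports} is an equivalence, and so is the first exchange map.

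Since $f^*i_* \simeq i'_*$, it follows that $f^*i_*i^!E \simeq i'_*i'^!f^*E$. Taking the cofibres of the maps to $f^*E$ shows that the second exchange map is an equivalence at $j^*E$. Every object of $\SH(U)$ has this form.

\item The functor is fully faithful if and only if the square
\[
\begin{tikzcd}
E \ar[r] \ar[d] & f_*f^*E \ar[d] \\
j_*j^*E \ar[r] & f_*j'_*j'^*f^*E
\end{tikzcd}
\]
is Cartesian for every $E$. This holds because the map between the vertical fibres is \eqref{eqn:supports}. The essential image is then closed under extensions. An object $(E',M)$ of the fibre product is an extension of $(i'_*i'^*E',0)$ by $(j'_!f_U^*M,M)$, and these are the images of $i_*i'^*E'$ and $j_!M$. \qedhere
\end{enumerate}
\end{proof}

\section{Formal Models and Analytification} \label{S:comparison}

The goal of this section is the following result.

\begin{thm} \label{thm:comparison}
In Construction \ref{cnstr:rho}, the map $\rho : i^*j_*M \to \chi\An^*M$ is an equivalence for every $M \in \SH(U)$.
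\end{thm}

The proof is given in Section \ref{S:proof}, where we also reduce to the following situation.

\begin{ass} \label{ass:affine}
We have $B = \Spec R$ and $Z = \Spec R/t$, where $t \in R$ may be a zero divisor. We write $S = \Spf(\widehat R)^\rig$.
\end{ass}

We make this assumption until then. We also use the terminology of Appendix \ref{S:sites}. In particular, $\bSH(R)$ is the analogue of $\SH(R)$ built from all finitely presented affine $R$-schemes, and $\iota : \SH(R) \to \bSH(R)$ is the left adjoint of the restriction functor $r$. An object $X$ of $\bSH(R)$ is a sequence of presheaves $X_n$, which we extend to all $R$-algebras by filtered colimits.

\subsection{Rigid motives in terms of formal models}

Let $\cC$ be the category of qcqs $t$-torsion-free formal schemes of finite type over $\Spf \widehat R$ whose generic fibre is smooth over $S$. Let $\cC^\aff$ be its full subcategory of affine objects. Give both the Nisnevich topology. As for schemes, restriction identifies sheaves on $\cC$ with sheaves on $\cC^\aff$; see \cite[Lemma C.3]{Hoy14} and \cite[Lemma 3.3.2]{AHW17}.

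The presheaf $\cO(\Spf C) = C$ makes $\cC^\aff$ a ringed site in the sense of Definition \ref{defn:site}. Indeed, $\Spf C \times \cO$ and $\Spf C \times \cO^\times$ are represented by $\Spf C\langle x\rangle$ and $\Spf C\langle x^{\pm1}\rangle$, and a Nisnevich cover of $\Spec C$ completes to a Nisnevich cover of $\Spf C$.

\begin{prp} \label{prp:models}
Let $\cD$ be the Nisnevich site of qcqs smooth rigid $S$-spaces. The generic fibre functor induces a left exact localization
\[
\ell : \Psh(\cC^\aff) \to \Shv(\cC) \to \Shv(\cD)
\]
and a symmetric monoidal localization $L : \SH(\cC^\aff) \to \RigSH(S)$. An object $X$ is $L$-local if and only if each $X_n$, viewed as a sheaf on $\cC$, inverts admissible blow-ups.
\begin{proof}
Admissible blow-ups in $\cC$ are closed under composition and base change. Here the base change in $\cC$ is the blow-up of the pulled-back ideal. By the calculus of fractions \cite[\S7.2]{Cis19}, the mapping spaces in the localization of $\cC$ at these maps are the filtered colimits appearing in (R1). Every object of $\cD$ has a formal model of finite type, which becomes $t$-torsion-free after blowing up $(t)$. So this localization is $\cD$. Presheaves on $\cD$ are therefore the presheaves on $\cC$ that invert admissible blow-ups. The reflection onto them is left exact, since it sends $F$ to $\fY \mapsto \colim_{\fY' \to \fY}F(\fY')$.

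By (R1) and (R2), the topology of $\cD$ is generated by the generic fibres of Nisnevich covers in $\cC$. These families are stable under base change, and the generic fibre functor preserves their \v{C}ech nerves. So a presheaf on $\cD$ is a sheaf exactly when its restriction to $\cC$ is. This gives $\ell$.

Finally, $\ell$ sends $\cO$ and $\cO^\times$ to $\mathbb{B}^1$ and $\mathbb{U}^1$. By (R3) it induces the functor $L$. The right adjoint of $L$ is levelwise restriction, so it is fully faithful with the stated image.
\end{proof}
\end{prp}

\subsection{Analytification on the big site}

For a presheaf $F$ on finitely presented affine $R$-schemes, consider the presheaves
\[
F \circ \cO : \Spf C \mapsto F(C) \qquad\text{and}\qquad F \circ \cO[1/t] : \Spf C \mapsto F(C[1/t])
\]
on $\cC^\aff$. We will see that they extend $\kappa$ and $\An^*j^*$. For the second, we need the well-known fact that the local rings of a rigid space are henselian \cite{Fuj95,FK18}, in the following form.

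\begin{lem} \label{lem:henselian}
Let $\Spf C \in \cC^\aff$, and let $\{Y_a \to \Spec C[1/t]\}_a$ be an affine Nisnevich cover. Let $\mathcal{U}$ be the sieve of maps $\Spf C' \to \Spf C$ such that some $Y_a$ has a section over $C'[1/t]$. Then $\ell$ inverts $\mathcal{U} \to \Spf C$.
\begin{proof}
Let $x$ be a point of $\Spf(C)^\rig$. Let $P$ be the filtered colimit of the rings $C'$, where $\Spf C'$ runs over the affine open neighbourhoods of the images of $x$ in the admissible blow-ups of $\Spf C$. The ring $P$ is local and $t$-torsion-free. It is henselian along $t$, being a filtered colimit of $t$-adically complete rings. Each ideal $(y,t^n)$ of $P$ becomes invertible on some admissible blow-up, so it is generated by $y$ or by $t^n$.

Put $J = \bigcap_n t^nP$. Then $tJ = J$, so $J$ is a proper ideal of $P[1/t]$. An element $y \in P \setminus J$ divides a power of $t$. Hence $P[1/t]$ is local with maximal ideal $J$. The pair $(P,J)$ is henselian because $J \subseteq tP$. Gabber's criterion \cite[Tag 09XI]{Sta} involves only the ideal $J$, so $P[1/t]$ is henselian as well.

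It follows that some $Y_a$ has a section over $P[1/t]$, and therefore over one of the rings $C'[1/t]$. As $x$ varies, the resulting open subspaces $\Spf(C')^\rig$ cover $\Spf(C)^\rig$. So $\ell(\mathcal{U}) \to \Spf(C)^\rig$ is an effective epimorphism. It is also a monomorphism, since $\ell$ is left exact.
\end{proof}
\end{lem}

\begin{prp} \label{prp:big}
The functors $F \mapsto \ell(F \circ \cO)$ and $F \mapsto \ell(F \circ \cO[1/t])$ induce symmetric monoidal colimit-preserving functors
\[
\bk,\ \ba : \bSH(R) \to \RigSH(S),
\]
and the map $\cO \to \cO[1/t]$ induces a monoidal transformation $\Theta : \bk \to \ba$. They have the following properties.
\begin{enumerate}
\item \label{itm:big small} The transformation $\Theta\iota : \bk\iota \to \ba\iota$ is $\theta : \kappa \to \An^*j^*$.
\item \label{itm:big generic} The functor $\ba$ inverts any map $X \to Y$ such that $X_n(A) \simeq Y_n(A)$ for all $n$ and all $R[1/t]$-algebras $A$.
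\item \label{itm:big theta} The map $\Theta_X$ is an equivalence if $X_n(A) \simeq X_n(A[1/t])$ for all $n$ and all $R$-algebras $A$.
\end{enumerate}
\begin{proof}
Both functors on presheaves preserve colimits and finite products. We first compute them on a smooth affine $R$-scheme $Y = \Spec A$. The presheaf $Y \circ \cO$ is represented by $\Spf \widehat{\bar A}$, which is the admissible blow-up of $\widehat Y$ in $(t)$. So $\ell(Y \circ \cO) = \widehat Y^\rig$. Let $A_n$ be the rings that (R4) attaches to the base change of $Y$ to $\widehat R[1/t]$. For $t$-torsion-free $C$, the set $Y(C[1/t])$ is the increasing union of the sets $\Hom_{\widehat R}(A_n,C)$. So $\ell(Y \circ \cO[1/t]) = (Y \times_B U)^\an$, and the map between the two is the usual open immersion.

The functor $\bk$ is the composite of $L$ with the functor $u : \bSH(R) \to \SH(\cC^\aff)$ of Lemma \ref{lem:evaluation}.

The functor $F \mapsto \ell(F \circ \cO[1/t])$ inverts Nisnevich covering sieves, by Lemma \ref{lem:henselian} and Remark \ref{rmk:sieves}. Multiplication $\cO \times \cO[1/t] \to \cO[1/t]$ contracts $\cO[1/t]$, so this functor also sends $\mathbb{A}^1$-projections to $\mathbb{B}^1$-equivalences. The space $(\mathbb{A}^1)^\an$ is covered by the open subspaces $\mathbb{B}^1$ and $\mathbb{G}_m^\an$, which meet in $\mathbb{U}^1$. Since $\mathbb{B}^1$ and $(\mathbb{A}^1)^\an$ are contractible, the map $\mathbb{U}^1 \to \mathbb{G}_m^\an$ becomes an equivalence in $\RigSH(S)$.

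The two functors and the map between them thus define a symmetric monoidal colimit-preserving functor from $\mathbf{H}(\Aff_R)$ to the category of arrows of $\RigSH(S)$, and it sends $T$ to an invertible object. By the universal property of inverting $T$, it extends uniquely to $\bSH(R)$. This defines $\ba$ and $\Theta$, and the first paragraph proves (\ref{itm:big small}).

For the other two claims, use the natural presentation $X \simeq \colim_n \Sigma^\infty X_n \otimes T^{\otimes -n}$ of \eqref{eqn:presentation}. In (\ref{itm:big generic}), the maps $X_n \circ \cO[1/t] \to Y_n \circ \cO[1/t]$ are equivalences, so $\ba$ inverts each $\Sigma^\infty X_n \to \Sigma^\infty Y_n$. In (\ref{itm:big theta}), the maps $X_n \circ \cO \to X_n \circ \cO[1/t]$ are equivalences, so $\Theta$ is an equivalence at each $\Sigma^\infty X_n$. It is also an equivalence at $T^{\otimes -n}$, and therefore at $X$.
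\end{proof}
\end{prp}

\subsection{Algebraic nearby cycles as a rigid motive}

\begin{cnstr} \label{cnstr:N}
Fix $M \in \SH(U)$. Let $\bM \in \bSH(R)$ be the internal mapping object from $\Sigma^\infty_+U$ to $\iota j_*M$. The map $U \to B$ gives a map $\iota j_*M \to \bM$. Let $\bN$ be the cofibre of the composite
\[
\iota j_!M \to \iota j_*M \to \bM.
\]
By Lemma \ref{lem:big}, for every $R$-algebra $A$ we have
\begin{equation} \label{eqn:N}
\begin{aligned}
\bM_n(A) &= \Gamma(A[1/t],M\tw n), \\
\bN_n(A) &= \cofib\bigl(\Gamma(A,j_!M\tw n) \to \Gamma(A[1/t],M\tw n)\bigr).
\end{aligned}
\end{equation}
The second formula makes sense for any qcqs $R$-scheme, and defines a Nisnevich sheaf on such schemes.
\end{cnstr}

The functor $\bN_n$ is the suspension of $\Gamma_Z(-,j_!M\tw n)$, so it is an excisive theory supported at $t$. It vanishes on $R/t$-algebras. Lemma \ref{lem:torsion} and Theorem \ref{thm:criterion} therefore give, for every $R$-algebra $A$,
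\begin{equation} \label{eqn:N complete}
\bN_n(A) \simeq \bN_n(\bar A) \qquad\text{and}\qquad \bN_n(A) \simeq \bN_n(\widehat A).
\end{equation}

\begin{prp} \label{prp:N local}
For every $\Spf C \in \cC^\aff$, the natural map
\[
\bN_n(C) \to \Gamma(\Spf(C)^\rig, \bk(\bN)\tw n)
\]
is an equivalence.
\begin{proof}
By Lemma \ref{lem:evaluation} and Proposition \ref{prp:models}, it suffices to show that the presheaves $\bN_n \circ \cO$ form an $L$-local object of $\SH(\cC^\aff)$. There are four things to check.
\begin{description}
\item[Homotopy invariance] By \eqref{eqn:N complete}, we have $\bN_n(C) \simeq \bN_n(C[x]) \simeq \bN_n(C\langle x\rangle)$.

\item[Bonding maps] The adjoint of the $n$-th bonding map, evaluated at $\Spf C$, is the composite
\[
\bN_n(C) \to \fib\bigl(\bN_{n+1}(C[x^{\pm1}]) \to \bN_{n+1}(C)\bigr) \to \fib\bigl(\bN_{n+1}(C\langle x^{\pm1}\rangle) \to \bN_{n+1}(C)\bigr).
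\]
The first map is an equivalence because $\bN \in \bSH(R)$, and the second by \eqref{eqn:N complete}.

\item[Nisnevich descent] Fix $C$, and let $Q = j_*M_{C[1/t]} \in \SH(C)$. For a $C$-algebra $C'$, restriction gives a map $\Gamma(C',Q\tw n) \to \Gamma(C'[1/t],M\tw n)$. Both sides receive a map from $\Gamma(C',j_!M\tw n)$. Taking cofibres gives a map
\begin{equation} \label{eqn:N etale}
\Gamma(C'/t,Q\tw n) \to \bN_n(C'),
\end{equation}
natural in $C'$. It is an equivalence when $C'$ is smooth over $C$, because $j_*$ commutes with smooth base change. Neither side changes when $C'$ is completed, by \eqref{eqn:N complete} for the right side.

Every affine \'etale formal scheme over $\Spf C$ is the completion of an \'etale $C$-algebra, since \'etale algebras lift from $C/t$ to $C$. So \eqref{eqn:N etale} is an equivalence on all of these. Its left side satisfies Nisnevich descent, and hence so does $\bN_n \circ \cO$.

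\item[Admissible blow-ups] Write $G$ for the extension of the sheaf $\bN_n \circ \cO$ to $\cC$, and let $\fX' \to \fX$ be an admissible blow-up. To show that $G$ inverts it, we may assume by Zariski descent that $\fX = \Spf C$. Then $\fX'$ is the completion of a closed subscheme $X' \subseteq \mathbb{P}^m_C$ that maps isomorphically to $\Spec C$ after inverting $t$. Applying \eqref{eqn:N complete} to the standard charts of $X'$ and to their intersections, we obtain an equivalence $\bN_n(X') \simeq G(\fX')$ under $\bN_n(C)$.

It remains to see that $\bN_n(C) \to \bN_n(X')$ is an equivalence. By \eqref{eqn:N}, it is enough to see this for $\Gamma(C,j_!M\tw n) \to \Gamma(X',j_!M\tw n)$. The scheme $X'$ is a cofiltered limit of finitely presented closed subschemes of $\mathbb{P}^m_C$ that agree with it after inverting $t$. By Theorem \ref{thm:SH}(\ref{itm:cont}), we may replace $X'$ by one of them. Since $j_!M$ vanishes on $Z$-schemes, the claim now follows from Theorem \ref{thm:SH}(\ref{itm:cdh}). \qedhere
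\end{description}
\end{proof}
\end{prp}

\subsection{Proof of the comparison theorem} \label{S:proof}

\begin{proof}[Proof of Theorem \ref{thm:comparison}]
We must show that $i^*\alpha$ is an equivalence.
\begin{description}
\item[Reduction to Assumption \ref{ass:affine}] Construction \ref{cnstr:rho} commutes with restriction to open subschemes of $B$, so we may assume that $B$ is affine. Let $\pi : B_1 \to B$ be as in \eqref{eqn:blowup}, and use the subscript $1$ for the objects attached to $B_1$. The map $\pi$ is invertible over $U$. It also induces an isomorphism $\widehat B_1^\rig \cong \widehat B^\rig$, because $B_1$ and $B$ have the same blow-up along $Z$.

Under these identifications, $\kappa = \kappa_1\pi^*$, $j^* = j_1^*\pi^*$ and $\theta = \theta_1\pi^*$. Passing to right adjoints gives $\alpha = \pi_*\alpha_1$. By projective base change, $i^*\alpha$ is an equivalence if $i_1^*\alpha_1$ is. The standard charts of $B_1$ satisfy Assumption \ref{ass:affine}, so we may make that assumption.

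\item[The affine case] Let $\bk_*$ be the right adjoint of $\bk$, so that $\kappa_* = r\bk_*$ by Proposition \ref{prp:big}(\ref{itm:big small}). Put $E = j_*M$, and consider the commutative diagram
\[
\begin{tikzcd}
r\iota E \ar[r, "(a)"] \ar[d] & r\bM \ar[r] \ar[d] & r\bN \ar[d, "(e)"] \\
\kappa_*\bk\iota E \ar[r] \ar[d, "\Theta"'] & \kappa_*\bk\bM \ar[r, "(d)"] \ar[d, "\Theta"', "(c)"] & \kappa_*\bk\bN \\
\kappa_*\ba\iota E \ar[r, "(b)"] & \kappa_*\ba\bM &
\end{tikzcd}
\]
whose upper vertical maps come from the unit of $\bk \dashv \bk_*$. We have $r\iota E \simeq E$ by Lemma \ref{lem:big}, and the composite of the left column is $\alpha$. The five labelled maps are equivalences:
\begin{enumerate}
\item[(a)] is the unit $E \to j_*j^*E$, and $E = j_*M$.
\item[(b)] is an equivalence by \eqref{eqn:N} and Proposition \ref{prp:big}(\ref{itm:big generic}).
\item[(c)] is an equivalence by \eqref{eqn:N} and Proposition \ref{prp:big}(\ref{itm:big theta}).
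\item[(d)] has fibre $\kappa_*\kappa j_!M$, which is zero.
\item[(e)] is given at level $n$, on a smooth $R$-algebra $A$, by the composite
\[
\bN_n(A) \to \bN_n(C) \to \Gamma(\Spf(C)^\rig,\bk(\bN)\tw n), \qquad C = \widehat{\bar A}.
\]
These two maps are equivalences by \eqref{eqn:N complete} and Proposition \ref{prp:N local}.
\end{enumerate}
It follows that $\alpha$ is equivalent to the map $r\bM \to r\bN$. The fibre of this map is $r\iota j_!M \simeq j_!M$, which is killed by $i^*$. \qedhere
\end{description}
\end{proof}

\begin{rmk}[Coefficients] \label{rmk:coefficients}
In \cite{AGV22}, motives have coefficients in a connective commutative ring spectrum $\Lambda$. The resulting categories are the categories of $\Lambda$-modules in the ones used here. The functors $i^*$, $j_*$, $\chi$ and $\An^*$, and the map $\rho$, commute with the conservative functors that forget the module structure. So Theorem \ref{thm:comparison} holds for every $\Lambda$.
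\end{rmk}

\section{Applications} \label{S:applications}

We now deduce the three parts of Theorem \ref{thmX:applications}.

\subsection{A formula for analytic cohomology}

\begin{cor} \label{cor:pushout}
Let $I$ be a finitely generated ideal in a ring $R$, and let $E \in \SH(R)$. The square of Theorem \ref{thmX:applications}(1) is a pushout.
\begin{proof}
Consider the square
\[
\begin{tikzcd}
E \ar[r] \ar[d] & j_*j^*E \ar[d] \\
i_*i^*E \ar[r] & i_*i^*j_*j^*E.
\end{tikzcd}
\]
Both vertical fibres are $j_!j^*E$, so it is a pushout. By Theorem \ref{thm:comparison}, the lower right corner is $\kappa_*\An^*j^*E$. Now apply $\Gamma(R,-)$ and use $\kappa 1 \simeq 1$.
\end{proof}
\end{cor}

\begin{exa}
For $E = \mathrm{KGL}$, the cohomology of $\An^*\mathrm{KGL}$ on $\widehat B^\rig$ is the pushout of homotopy $K$-theory spectra $\mathrm{KH}(U) \sqcup_{\mathrm{KH}(R)} \mathrm{KH}(R/I)$. If $E$ is any spectrum for which $\Gamma(R,E) \to \Gamma(R/I,E)$ is an equivalence, then the analytic cohomology is simply $\Gamma(U,E)$, as in the comparison theorems for \'etale cohomology.
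\end{exa}

\subsection{Independence of the integral structure}

Two rings of definition of a Tate ring are contained in a third, so Theorem \ref{thmX:applications}(2) amounts to the following statement.

\begin{cor} \label{cor:plus}
Let $C \subseteq C'$ be $t$-adically complete $t$-torsion-free rings with $t^mC' \subseteq C$ for some $m$. For every $M \in \SH(C[1/t])$, the map
\[
\Gamma(\Spf(C)^\rig,\An^*M) \to \Gamma(\Spf(C')^\rig,\An^*M)
\]
is an equivalence.
\begin{proof}
Taking $E = j_!M$ in Corollary \ref{cor:pushout} gives a cofibre sequence
\[
\Gamma(C,j_!M) \to \Gamma(C[1/t],M) \to \Gamma(\Spf(C)^\rig,\An^*M).
\]
It is natural in $C$, because $\theta$ is compatible with base change. The middle term is the same for $C$ and $C'$. The rings $C$ and $C'$ share the ideal $t^mC'$, and $j_!M$ vanishes on both quotients by it. So the first term is also the same, by Theorem \ref{thm:SH}(\ref{itm:milnor}).
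\end{proof}
\end{cor}

For instance, let $K$ be a complete non-archimedean field with an open valuation subring $K^+ \subseteq K^\circ$. Then $\An^*M$ has the same cohomology on $\mathrm{Spa}(K,K^+)$ as on its generic point $\mathrm{Spa}(K,K^\circ)$.

\subsection{Fields of Laurent series}

\begin{cor} \label{cor:Laurent}
Let $k$ be any ring, let $S = \Spf(k[\![t]\!])^\rig$, and let $q : \mathbb{G}_{m,k} \to \Spec k$ be the projection. Then
\[
\chi 1 \simeq q_*1 \simeq 1 \oplus T^{\otimes -1}
\]
in $\SH(k)$. If $k$ is a field, then $\pi_0\Gamma(S,1) \cong \mathrm{GW}(k) \oplus \mathrm{W}(k)$.
\begin{proof}
Take $B = \Spec k[t]$ with $Z$ the origin, and let $p : B \to \Spec k$ be the projection. Theorem \ref{thm:comparison} gives $\chi 1 \simeq i^*j_*1$. By homotopy invariance, $p_*j_!1 = \fib(p_*1 \to p_*i_*1)$ is zero. Applying $p_*$ to $j_!1 \to j_*1 \to i_*i^*j_*1$ therefore gives $q_*1 \simeq i^*j_*1$. The object $q_*1$ is the dual of $\Sigma^\infty_+\mathbb{G}_m \simeq 1 \oplus T$.

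For a field $k$, Morel's theorem \cite{Mor12} states that $\pi_0\Gamma(k,T^{\otimes n}) \cong K^{\mathrm{MW}}_n(k)$. This group is $\mathrm{GW}(k)$ for $n = 0$ and $\mathrm{W}(k)$ for $n = -1$.
\end{proof}
\end{cor}

\appendix

\section{Motivic Spectra on Ringed Sites} \label{S:sites}

The results of this appendix are formal. The device of enlarging the site of smooth schemes appears in \cite[\S6.1]{CD19} and \cite{EHIK21}.

Fix a ring $R$. Let $\Aff_R$ be the Nisnevich site of finitely presented affine $R$-schemes, and let $\Sm_R$ be the subsite of smooth ones. We extend presheaves on $\Aff_R$ to all $R$-algebras by filtered colimits.

\begin{rmk} \label{rmk:sieves}
Let $\cO'$ be a presheaf of $R$-algebras on a category $\cE$. The functor $F \mapsto F \circ \cO'$ preserves colimits, finite limits, and pointwise tensor products of presheaves of spectra. Suppose that $\mathcal{U} \to Y$ is the sieve generated by a Nisnevich cover $\{Y_a \to Y\}_a$ in $\Aff_R$. Writing $Y \circ \cO'$ as a colimit of objects $V \in \cE$ expresses $\mathcal{U} \circ \cO' \to Y \circ \cO'$ as a colimit of sieves. The sieve on $V$ consists of the maps $V' \to V$ such that some $Y_a$ has a section over $\cO'(V')$.
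\end{rmk}

\begin{defn} \label{defn:site}
In this paper, a \emph{ringed site} is an essentially small site $\cE$ with a presheaf of $R$-algebras $\cO$, such that the following hold for every $V \in \cE$.
\begin{enumerate}
\item The presheaves $V \times \cO$ and $V \times \cO^\times$ are representable.
\item For every Nisnevich cover of $\Spec \cO(V)$, the maps $V' \to V$ such that some member has a section over $\cO(V')$ form a covering sieve.
\end{enumerate}
Let $\mathbf{H}(\cE)$ be the category of sheaves of spectra $F$ with $F(V) \simeq F(V \times \cO)$ for all $V$. Let $T \in \mathbf{H}(\cE)$ be the suspension spectrum of $(\cO^\times,1)$, and put $\SH(\cE) = \mathbf{H}(\cE)[T^{-1}]$.
\end{defn}

We have $\SH(\Sm_R) = \SH(R)$, and we define $\bSH(R) = \SH(\Aff_R)$. The inclusion $\Sm_R \subseteq \Aff_R$ induces a symmetric monoidal functor $\iota : \SH(R) \to \bSH(R)$, whose right adjoint $r$ is restriction.

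By Remark \ref{rmk:sieves}, the functor $F \mapsto F \circ \cO$ induces a symmetric monoidal colimit-preserving functor $\mathbf{H}(\Aff_R) \to \mathbf{H}(\cE)$ that sends $T$ to $T$. The cyclic permutation of $T^{\otimes 3}$ is homotopic to the identity in $\mathbf{H}(\Sm_R)$, and hence in $\mathbf{H}(\cE)$. By \cite[Corollary 2.22]{Rob15}, an object $X$ of $\SH(\cE)$ is therefore a sequence of objects $X_n \in \mathbf{H}(\cE)$, with bonding maps $T \otimes X_n \to X_{n+1}$ whose adjoints $X_n \to \underline{\Hom}(T,X_{n+1})$ are equivalences. The mapping space from $X$ to $Y$ is the limit of the mapping spaces from $X_n$ to $Y_n$. This gives a natural presentation
\begin{equation} \label{eqn:presentation}
X \simeq \colim_n \Sigma^\infty X_n \otimes T^{\otimes -n},
\end{equation}
with transition maps induced by the bonding maps.

\begin{lem} \label{lem:evaluation}
For a ringed site $\cE$, the functor $F \mapsto F \circ \cO$ induces a symmetric monoidal colimit-preserving functor $u : \bSH(R) \to \SH(\cE)$. Let $X \in \bSH(R)$, and suppose that the presheaves $X_n \circ \cO$, with the induced bonding maps, already form an object of $\SH(\cE)$. Then the natural maps $X_n \circ \cO \to u(X)_n$ are equivalences.
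\begin{proof}
The functor $u$ exists by the universal property of inverting $T$. Applying it to \eqref{eqn:presentation} gives $u(X) \simeq \colim_n \Sigma^\infty(X_n \circ \cO) \otimes T^{\otimes -n}$. This is the presentation \eqref{eqn:presentation} of the object $(X_n \circ \cO)_n$.
\end{proof}
\end{lem}

\begin{lem} \label{lem:big}
For $E \in \SH(R)$, there are equivalences $(\iota E)_n(A) \simeq \Gamma(A,E\tw n)$, natural in $E$ and in the $R$-algebra $A$. In particular, $E \simeq r\iota E$.
\begin{proof}
The presheaves $A \mapsto \Gamma(A,E\tw n)$ form an object $\underline E \in \bSH(R)$ with $r\underline E = E$. By adjunction we get a map $\iota E \to \underline E$. By Theorem \ref{thm:SH}(\ref{itm:cont}), it is enough to show that this map is an equivalence on sections over each finitely presented $R$-algebra $A$.

Apply Lemma \ref{lem:evaluation} to the ringed site $\Sm_A$. Its hypothesis holds for every $X$, so $u : \bSH(R) \to \SH(A)$ is levelwise restriction. The functor $u\iota$ is induced by base change of smooth schemes, so it is the pullback along $f : \Spec A \to \Spec R$. Thus $u$ sends our map to a map $f^*E \to f^*E$. The adjoint $E \to f_*f^*E$ of the latter is the pullback of sections, that is, the unit. So $u$ sends our map to the identity.
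\end{proof}
\end{lem}

\end{document}
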